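\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[Controllability with nonlocal terms]{Null controllability results for the heat equation\\ with regular and singular nonlocal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the controlled equation
\[
\begin{cases}
\partial_tu-\Delta u+\mathcal Bu=f\mathbf 1_E&\text{in }\Omega\times(0,T),\\
u=0&\text{in }(\R^n\setminus\Omega)\times(0,T),
\end{cases}
\]
where $\mathcal B$ is an integral operator of order less than two, of any size and sign. We prove null controllability in every time and dimension, from every set $E$ of positive measure, when the kernel is the sum of an analytic function and of a singular radial function which is holomorphic in a sector of half-opening larger than $\pi/4$. This includes $-\Delta+\kappa(-\Delta)^s$ for all $\kappa\in\R$ and $s\in(0,1)$, tempered and relativistic jumps, and the Riesz and Yukawa interactions. For analytic kernels and open $E$, we also allow a measurable dependence on time, with cost $e^{C/T}$.
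\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the controllability of the diffusions driven by operators of the form
\begin{equation}\label{L}
\mathcal L=-\Delta+\mathcal B .
\end{equation}
The nonlocal part is given by
\[
\mathcal Bu(x)=\mathrm{PV}\!\int_D\big(u(x)-u(y)\big)J(|x-y|)\,dy+V(x)u(x)+\int_\Omega K(x,y)u(y)\,dy,
\]
where $\Omega\subset\R^n$ is a bounded connected open set, $D\supseteq\Omega$ is a bounded open set, $J$, $V$, $K$ are real-valued, and $u$ vanishes outside $\Omega$.

The model case is the mixed operator $-\Delta+(-\Delta)^s$, which describes a population moving both by Brownian motion and by jumps \cite{DV}; see \cite{BDVV,SVWZ} for its elliptic theory. Milder kernels describe interactions at a distance.

For $\mathcal B=0$, null controllability goes back to \cite{LR,FI}, and to \cite{AE,AEWZ} for measurable control sets. The problem with a nonlocal term was raised by Fern\'andez-Cara, L\"u and Zuazua \cite{FLZ}. They treated time-independent analytic kernels whose coefficients in the Dirichlet eigenbasis decay exponentially. This forces the kernel to vanish on the boundary, and so excludes even a Gaussian. Later works cover systems \cite{LZ}, separated kernels in one dimension \cite{MT}, spatial averages \cite{HL}, and kernels decaying exponentially at both ends of the time interval \cite{BH2}. Recently, Olive \cite{Ol} replaced the analyticity in the setting of \cite{FLZ} by the Fattorini--Hautus test. None of these results allows a kernel of positive order. For $(-\Delta)^s$ without the Laplacian, see \cite{BH1} in dimension one and \cite{BWZ} for boundary controls. Approximate controllability for operators with both local and nonlocal parts is studied in \cite{RS}.

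The difficulty is that a Carleman weight $e^{\lambda\phi}$ multiplies the kernel by $e^{\lambda(\phi(x)-\phi(y))}$. A term of lower order thus becomes exponentially large and can no longer be absorbed.

Our aim is to steer to zero the solution of
\begin{equation}\label{main}
\begin{cases}
\partial_tu+\mathcal Lu=f\mathbf 1_E&\text{in }\Omega\times(0,T),\\
u=0&\text{in }(\R^n\setminus\Omega)\times(0,T),\\
u(0)=u_0\in L^2(\Omega),
\end{cases}
\end{equation}
understood as in Definition~\ref{weak}. There is no loss in taking $T\le1$. We fix $M>0$ and $\varrho\in(0,\frac12)$, set $\Omega_\varrho:=\{z\in\C^n:\dist(z,\Omega)<\varrho\}$, and use the following hypotheses.
\begin{itemize}
\item[(K)] The map $y\mapsto K(\cdot,y)$ extends holomorphically from $\Omega_\varrho$ into $L^2(\Omega)$, with norm at most $M$.
\item[(V)] $V$ extends holomorphically to $\Omega_\varrho$, with $|V|\le M$.
\item[(J)] For some $s\in(0,1)$ and $\beta_0\in(\frac\pi4,\frac\pi2)$, $J$ extends holomorphically to $\{r\in\C:0<|r|<1+\operatorname{diam}D,\ |\arg r|<\beta_0\}$, and there $|J(r)|\le M|r|^{-n-2s}$.
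\end{itemize}

We begin with regular kernels, for which we need neither boundary compatibility nor decay or regularity in time.

\begin{Theorem}\label{regular}
Let $\partial\Omega$ be of class $C^2$, let $E\subset\Omega$ be open and nonempty, and let $J=0$. Let $V(x,t)$ and $K(x,y,t)$ be measurable, with $|V|\le M$ and with {\rm(K)} valid for a.e.\ $t$. Then for every $T\in(0,1]$ and $u_0\in L^2(\Omega)$ there is a control $f$ such that $u(T)=0$ and
\[
\|f\|_{L^2(E\times(0,T))}\le e^{C/T}\|u_0\|_2,\qquad C=C(\Omega,E,\varrho,M).
\]
\end{Theorem}

Our main result concerns singular kernels. Here the coefficients do not depend on time.

\begin{Theorem}\label{singular}
Let $\partial\Omega$ be of class $C^1$, let $E\subset\Omega$ have positive measure, and assume {\rm(J)}, {\rm(V)} and {\rm(K)}. Let $\gamma>\frac{\pi}{4\beta_0-\pi}$. Then for every $T\in(0,1]$ and $u_0\in L^2(\Omega)$ there is a control $f$ such that $u(T)=0$ and
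\[
\|f\|_{L^\infty(E\times(0,T))}\le e^{CT^{-\gamma}}\|u_0\|_2,
\]
where $C$ depends only on $\Omega,D,E,s,\beta_0,\varrho,M$ and $\gamma$.
\end{Theorem}

\begin{remark}\label{examples}
Let $D$ be a ball containing $\overline\Omega$. In the following examples every $\beta_0<\frac\pi2$, and hence every $\gamma>1$, is allowed.
\begin{itemize}
\item[(a)] The L\'evy operator $\mathrm{PV}\int_{\R^n}(u(x)-u(y))J(|x-y|)\,dy$, where $J$ is a difference of completely monotone functions which are $O(r^{-n-2s})$ at $0$ and integrable at infinity against $r^{n-1}$. Take $V(x)=\int_{\R^n\setminus D}J(|x-y|)\,dy$. This covers $\kappa(-\Delta)^s$ with $\kappa\in\R$, tempered and relativistic operators, and $\int_{(0,s]}(-\Delta)^\sigma d\mu(\sigma)$ for a finite signed measure $\mu$.
\item[(b)] The operator $\int_\Omega W(|x-y|)u(y)\,dy$, with $W$ a Riesz, Coulomb, Yukawa or logarithmic kernel. Take $J=-W$ and $V(x)=\int_DW(|x-y|)\,dy$.
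\end{itemize}
For (J), note that a completely monotone function satisfies $|J(r)|\le J(\RE r)$. For (V), use polar coordinates centered at $x$: the distance from $x$ to $\partial D$ in a given direction is analytic in $x$, uniformly in the direction. Observe also that the cost for $-\Delta+\kappa(-\Delta)^s$ stays bounded as $\kappa\to0$.
\end{remark}

\begin{remark}
Analyticity cannot be relaxed to $C^\infty$ or Gevrey regularity. If $\phi\in C_c^\infty(\Omega\setminus\overline E)$, $\|\phi\|_2=1$, $J=V=0$ and $K(x,y)=\phi(x)\Delta\phi(y)$, then $\int u(t)\phi$ is constant for every control; compare the example of P.~G\'erard in \cite{BH2}. On the other hand, we do not know whether $\beta_0>\frac\pi4$ is necessary, or whether $\gamma=1$ can be reached in Theorem~\ref{singular}.
\end{remark}

Theorem~\ref{singular} will be deduced from an observation estimate at a single time. Let $S(t)$ be the semigroup associated with the transpose of $\mathcal L$.

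\begin{Theorem}\label{single}
Under the assumptions of Theorem~\ref{singular}, let $p\in(\frac{\pi}{2\beta_0},2)$, $\Gamma\ge1$ and $N\ge2$. Let $u\in L^2(\Omega)$ be real, and suppose that for every $\tau\in(0,1/N]$ one can write
\begin{equation}\label{freq}
u=S(\tau)v_\tau\qquad\text{with}\qquad\|v_\tau\|_2\le\Gamma e^{N^2\tau}\|u\|_2 .
\end{equation}
Then $\|u\|_2\le e^{CN^p}\|u\|_{L^1(E)}$, with $C=C(\Omega,D,E,s,\beta_0,\varrho,M,p,\Gamma)$.
\end{Theorem}

If $K$ is symmetric, \eqref{freq} holds with $N=\sqrt\lambda$ for every sum of eigenfunctions of $\mathcal L$ with eigenvalues at most $\lambda$, where $\lambda\ge4$. We then obtain the spectral inequality $\|u\|_2\le e^{C\lambda^{p/2}}\|u\|_{L^1(E)}$.

The starting point is the idea behind the $W^{2,p}$ theory of Su, Valdinoci, Wei and Zhang \cite{SVWZ} (see also \cite{GL}). The nonlocal term is absorbed into the Laplacian by an interpolation inequality with a free small parameter, so that only the size of the kernel matters. We apply this after a complex distortion of the domain. Unlike a Carleman weight, such a distortion changes the size of the kernel by a bounded factor only.

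Complex distortions come from scattering theory \cite{AC,Hu,SZ}, and the proof of analyticity through a parameter follows \cite{An}. The use of analyticity for observability is due to \cite{AE,AEWZ,EMZ}, and the final iteration to \cite{Mi}. The new step is to rotate the time variable too. This extends the solutions to sectors at the boundary wider than the angle $\pi/4$ known from reachable states \cite{DE}, and it is what gives $p<2$.

\section{Some preliminary tools}\label{prelim}

We write $\|\cdot\|_2$ for the $L^2$ norm, $d(x):=\dist(x,\partial\Omega)$, and $\xi\cdot\xi':=\sum_k\xi_k\xi_k'$ for complex vectors, without conjugation. Functions in $H^1_0(\Omega)$ may be complex-valued and are extended by zero. We set
\[
[v]_s^2:=\iint_{\R^{2n}}\frac{|v(x)-v(y)|^2}{|x-y|^{n+2s}}\,dx\,dy .
\]
The following is the energy version of the interpolation estimates in \cite[Section 4]{SVWZ}.

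\begin{Lemma}\label{absorb}
For every $\epsilon>0$ and $v\in H^1_0(\Omega)$, we have $[v]_s\le\epsilon\|\nabla v\|_2+C_\epsilon\|v\|_2$.
\end{Lemma}

\begin{proof}
Use $\|v(\cdot+z)-v\|_2\le|z|\,\|\nabla v\|_2$ for $|z|\le r$ and $\|v(\cdot+z)-v\|_2\le2\|v\|_2$ for $|z|>r$. This gives $[v]_s^2\le C(r^{2-2s}\|\nabla v\|_2^2+r^{-2s}\|v\|_2^2)$, and we take $r$ small.
\end{proof}

Let $\mathcal Kv(y):=\int_\Omega K(x,y)v(x)\,dx$. By (K), $\mathcal Kv$ is holomorphic in $\Omega_\varrho$ and bounded there by $M\|v\|_2$. The transpose of $\mathcal L$ corresponds to the bilinear form
\begin{multline*}
\mathfrak a(v,\varphi):=\int_\Omega\nabla v\cdot\nabla\varphi+\int_\Omega(Vv+\mathcal Kv)\varphi\\
+\frac12\iint_{D\times D}(v(x)-v(y))(\varphi(x)-\varphi(y))J(|x-y|)\,dx\,dy .
\end{multline*}
Our working space is $\mathcal W_T:=L^2(0,T;H^1_0(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$, which embeds in $C([0,T];L^2(\Omega))$.

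\begin{Definition}[Weak solution]\label{weak}
A function $u\in\mathcal W_T$ solves \eqref{main} if $u(0)=u_0$ and $\langle u',\varphi\rangle+\mathfrak a(\varphi,u)=\int_Ef\varphi$ for all $\varphi\in H^1_0(\Omega)$ and a.e.\ $t$.
\end{Definition}

We recall Lions' theorem \cite[Chapter XVIII]{DL}. Let $\mathfrak b_t$ be a measurable, uniformly bounded family of bilinear forms on $H_0^1(\Omega)$ with $\RE\mathfrak b_t(w,\overline w)\ge c\|\nabla w\|_2^2-C\|w\|_2^2$ and $c>0$. Then
\begin{equation}\label{lions}
w\mapsto\big(w'+\mathfrak b_t(w,\cdot),\,w(0)\big)
\end{equation}
is an isomorphism of $\mathcal W_T$ onto $L^2(0,T;H^{-1}(\Omega))\times L^2(\Omega)$.

By Lemma~\ref{absorb}, $|\mathfrak a(v,\overline v)-\|\nabla v\|_2^2|\le\epsilon\|\nabla v\|_2^2+C_\epsilon\|v\|_2^2$ for every $\epsilon>0$. Hence \eqref{main} is well posed. For time-independent coefficients, $\mathfrak a$ is also sectorial with arbitrarily small angle. Its semigroup $S(t)$ is therefore holomorphic in $\RE t>0$, with values in $H^1_0(\Omega)$ \cite[Chapters VI and IX]{Ka}, and for some $C_0\ge1$
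\begin{equation}\label{semi}
\begin{aligned}
\|S(t)v\|_2&\le C_0\|v\|_2&&\text{if }|t|\le3,\ |\arg t|\le\pi/6,\\
\|\nabla S(t)v\|_2&\le C_0t^{-1/2}\|v\|_2&&\text{if }0<t\le1 .
\end{aligned}
\end{equation}

Let $v$ be a real solution of the adjoint equation $\langle v',\varphi\rangle+\mathfrak a(v,\varphi)=0$, with the coefficients evaluated at time $T-t$. Then
\[
\int_\Omega u(T)v(0)=\int_\Omega u_0v(T)+\int_0^T\!\!\int_Ef(t)\,v(T-t).
\]
By the Hahn--Banach theorem, if for $q=1$ or $q=2$ all such $v$ satisfy
\begin{equation}\label{obs}
\|v(T)\|_2\le C_T\|v\|_{L^q(E\times(0,T))},
\end{equation}
then each $u_0$ is steered to zero by a control with $\|f\|_{L^{q'}}\le C_T\|u_0\|_2$.

We also use propagation of smallness for analytic functions. The next statement follows from \cite{Ve} (see \cite[Theorem 4]{AEWZ}) along a finite chain of balls.

\begin{Lemma}\label{small}
Let $G\subset\R^n$ be open and connected, $Q\subset G$ compact, and $E\subset G$ of positive measure. There is a compact set $Q'\subset G$ with the following property. If $g$ is analytic in $G$ and $|\partial^\nu g|\le M_0L^{|\nu|}|\nu|!$ on $Q'$ for all $\nu$, then
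\[
\sup_Q|g|\le CM_0^{1-\theta}\|g\|_{L^1(E)}^\theta ,
\]
where $C$ and $\theta\in(0,1)$ depend only on $G,Q,E,L$.
\end{Lemma}

The last tool is the telescoping argument of \cite{Mi}.

\begin{Lemma}\label{tele}
Let $\gamma,L>0$, let $m\ge0$ be bounded and $o\ge0$ integrable on $[0,T]$. Suppose that
\[
m(t)\le e^{-\tau^{-\gamma}}m(t-\tau)+e^{L\tau^{-\gamma}}\int_{t-\tau}^to\qquad\text{for }0<\tau\le t\le T.
\]
Then $m(T)\le e^{CT^{-\gamma}}\int_0^To$, with $C=C(\gamma,L)$.
\end{Lemma}

\begin{proof}
Choose $r\in(0,1)$ with $Lr^{-\gamma}=L+1$, and let $t_k=r^kT$, $\tau_k=t_k-t_{k+1}$. Then
\[
e^{-L\tau_k^{-\gamma}}m(t_k)\le e^{-L\tau_{k+1}^{-\gamma}}m(t_{k+1})+\int_{t_{k+1}}^{t_k}o .
\]
Summing over $k\ge0$ gives the claim.
\end{proof}

\section{Null controllability for regular kernels}

In this section the nonlocal term is moved to the right-hand side and treated as a source. We use the classical estimate \cite{FI,FZ}: if $T\le1$, $|V|\le M$, and $z$ solves $\partial_tz-\Delta z+Vz=F$ with zero boundary values, then
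\begin{equation}\label{heat}
\|z(T)\|_2\le e^{C/T}\big(\|z\|_{L^2(E\times(0,T))}+\|F\|_{L^2(\Omega\times(0,T))}\big).
\end{equation}
(The case $F\ne0$ follows from the case $F=0$ by the energy estimate.)

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $v$ be a real adjoint solution with $\|v(0)\|_2=1$, so that
\[
\partial_tv-\Delta v+Vv=g:=-\mathcal K(t)v .
\]
The energy estimate gives $\|v(t)\|_2\le C$. Hence $g(t)$ is holomorphic and bounded by $C$ in $\Omega_\varrho$. Set $\mu:=\|v\|_{L^2(E\times(0,T))}$. Fix $\psi\in C_c^\infty(0,1)$ with $\psi\ge0$ and $\int\psi=1$. For $0<\varepsilon\le T/2$ and $t\in[T/2,T]$, define
\[
g_\varepsilon(t):=\int_0^1\psi(\sigma)g(t-\varepsilon\sigma)\,d\sigma .
\]
The argument has three steps.

\smallskip\noindent\textbf{Step 1}. \emph{The averaged source is controlled by $\mu$.} Take $0\le\chi\in C_c^\infty(E)$ with $\chi=1$ on a ball $B$. For fixed $t$, test the equation with
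\[
(x,t')\mapsto\varepsilon^{-1}\psi\big((t-t')/\varepsilon\big)\chi(x)g_\varepsilon(x,t)
\]
and move all derivatives to the test function. Since $\|\chi g_\varepsilon(t)\|_{C^2}\le C$ by the Cauchy estimates, we get $\int_Bg_\varepsilon(t)^2\le C\varepsilon^{-2}\mu$. Lemma~\ref{small}, in a real neighborhood of $Q=\overline\Omega$, then gives some $\theta\in(0,1)$ with
\[
\|g_\varepsilon(t)\|_2\le C(\varepsilon^{-2}\mu)^\theta .
\]

\smallskip\noindent\textbf{Step 2}. \emph{The remainder has a small effect.} The primitive $G(t):=\int_{T/2}^t(g-g_\varepsilon)$ satisfies $\|G\|_2\le C\varepsilon$ and $\|G'\|_2\le C$. Let
\[
y(t):=\int_{T/2}^te^{(t-t')\Delta}G'(t')\,dt',
\]
with the Dirichlet heat semigroup. The times $t'>t-\varepsilon$ contribute at most $C\varepsilon$. On the remaining interval we integrate by parts and use $\|\Delta e^{\sigma\Delta}\|\le1/\sigma$. This yields $\|y(t)\|_2\le C\varepsilon\log(1/\varepsilon)\le C\varepsilon^{1/2}$.

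\smallskip\noindent\textbf{Step 3}. \emph{Absorption and iteration.} The function $z=v-y$ solves $\partial_tz-\Delta z+Vz=g_\varepsilon-Vy$ on $(T/2,T)$. By \eqref{heat},
\[
\|v(T)\|_2\le e^{C/T}\big(\mu+\varepsilon^{1/2}+(\varepsilon^{-2}\mu)^\theta\big).
\]
Take $\varepsilon=e^{-L/T}$ with $L$ a large constant. Young's inequality gives $\|v(T)\|_2\le\frac12e^{-1/T}+e^{C'/T}\mu$. By homogeneity,
\[
\|v(T)\|_2^2\le e^{-1/T}\|v(0)\|_2^2+e^{C''/T}\|v\|^2_{L^2(E\times(0,T))}.
\]
The same argument applies on every subinterval of $[0,T]$. Lemma~\ref{tele} with $\gamma=1$ now gives \eqref{obs} with $q=2$ and $C_T=e^{C/T}$.
\end{proof}

\section{Null controllability for singular kernels}

When $J$ is singular, $\mathcal Bv$ does not extend analytically across $\partial\Omega$ in general, and the previous argument breaks down. We work instead with the solution itself. Throughout this section the assumptions of Theorem~\ref{singular} are in force, and we fix
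\[
p\in\Big(\frac{\pi}{2\beta_0},2\Big)\qquad\text{and}\qquad\beta\in\Big(\frac{\pi}{2p},\beta_0\Big).
\]

\subsection{Observation at a single time}

The proof of Theorem~\ref{single} is organized as follows. In Subsection~\ref{s1} we solve the distorted equation. In Subsection~\ref{s2} we deduce holomorphic extensions, in the interior and in sectors at the boundary. In Subsection~\ref{s3} we propagate smallness along these sectors.

\subsubsection{Absorption of $\mathcal B$ after a complex distortion}\label{s1}

For a unit vector $e\in\R^n$, consider the segment of matrices
\[
\mathcal M:=\{I+ib\,e\otimes e:0\le b\le\tan\beta\}.
\]

\begin{Lemma}\label{matrix}
There are $\epsilon_0\in(0,\frac12)$ and $c>0$, depending only on $n,\beta,\beta_0$, such that every complex matrix $P$ with $\dist(P,\mathcal M)\le\epsilon_0$ in operator norm satisfies $|\det P|\ge\frac12$,
\[
\RE\big(e^{i\beta}P^{-T}\xi\cdot P^{-T}\overline\xi\big)\ge c|\xi|^2\qquad\text{for }\xi\in\C^n,
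\]
and
\[
|Pz\cdot Pz|\ge c|z|^2,\qquad|\arg(Pz\cdot Pz)|<2\beta_0\qquad\text{for }z\in\R^n\setminus\{0\}.
\]
\end{Lemma}

\begin{proof}
By compactness and homogeneity, it suffices to check $P\in\mathcal M$, where $|\det P|\ge1$. Let $e=e_n$, and note that $0\le\arg(1+ib)\le\beta$. Then
\[
\RE\big(e^{i\beta}(|\xi'|^2+(1+ib)^{-2}|\xi_n|^2)\big)\ge\cos^3\!\beta\,|\xi|^2 .
\]
Also, $Pz\cdot Pz=|z'|^2+(1+ib)^2z_n^2$ has argument in $[0,2\beta]$, and $\RE(e^{-i\beta}Pz\cdot Pz)\ge\cos\beta\,|z|^2$.
\end{proof}

The next lemma is the core of the paper.

\begin{Lemma}\label{distort}
Let $\Lambda\ge1$, $0<\eta\le1$ and $0<\tau\le\eta^2$. Let $h\in C_c^\infty(\Omega)$ be real, with
\[
|h|\le\Lambda\eta,\qquad|\nabla h|\le\Lambda,\qquad|D^2h|\le\Lambda/\eta .
\]
Set $\Phi_\zeta(x):=x+h(x)\zeta$. Let $Z\subset\{\zeta\in\C^n:|\zeta|\le\Lambda\}$ be open and convex, with $0\in Z$, and assume that
\begin{equation}\label{adm}
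\dist(D\Phi_\zeta(x),\mathcal M)\le\epsilon_0,\qquad|h(x)\zeta|<\varrho\qquad\text{for all }x\in\R^n,\ \zeta\in Z.
\end{equation}
Then for every $v\in L^2(\Omega)$ there is a holomorphic map $W:Z\to L^2(\Omega)$ such that $W(\zeta)=(S(2\tau)v)\circ\Phi_\zeta$ for real $\zeta\in Z$, and
\[
\|W(\zeta)\|_2\le Ce^{C\eta^2/\tau}\|v\|_2\qquad\text{for all }\zeta\in Z .
\]
The constant $C$ depends only on $\Lambda$, $\beta$ and the data.
\end{Lemma}

\begin{proof}
We approach the real time $2\tau$ along a tilted segment, setting
\[
U(t):=S\big(2\tau-(\tau-t)e^{i\beta}\big)v,\qquad0\le t\le\tau .
\]
This segment lies in the closed disc of center $2\tau$ and radius $\tau$. By \eqref{semi}, $\|U(t)\|_2\le C_0\|v\|_2$. Moreover $U\in C^1([0,\tau];H^1_0(\Omega))$, and
\begin{equation}\label{U}
\int_\Omega U'\psi+e^{i\beta}\mathfrak a(U,\psi)=0\qquad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}
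For $\zeta\in Z$ and $t\in[0,\tau]$, the point $t\zeta/\tau$ is in $Z$. We write
\[
\Phi:=\Phi_{t\zeta/\tau},\qquad P:=D\Phi,\qquad j:=\det P=1+\tfrac t\tau\,\zeta\cdot\nabla h,
\]
and $q(x,y):=(\Phi(x)-\Phi(y))\cdot(\Phi(x)-\Phi(y))$.

\smallskip\noindent\textbf{(i). The equation for real $\zeta$.} In this case $P$ is real, so \eqref{adm} gives $|P-I|\le\frac12$. Thus $\Phi$ is a diffeomorphism of $\R^n$. It fixes every point outside $\Omega$, so it maps $\Omega$ and $D$ onto themselves. The function $w(t):=U(t)\circ\Phi$ belongs to $\mathcal W_\tau$. Since $P\zeta=j\zeta$,
\[
w'=U'\circ\Phi+\frac{h}{\tau j}\,\zeta\cdot\nabla w .
\]
Take $\psi=(\varphi/j)\circ\Phi^{-1}$ in \eqref{U} and change variables. We obtain
\begin{equation}\label{w}
\langle w',\varphi\rangle+\mathfrak b_{\zeta,t}(w,\varphi)=-e^{i\beta}\int_\Omega\big((\mathcal KU(t))\circ\Phi\big)\varphi,\qquad w(0)=U(0),
\end{equation}
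for all $\varphi\in H^1_0(\Omega)$. Here $\mathfrak b_{\zeta,t}=e^{i\beta}(\mathrm I+\mathrm{II}+\mathrm{III})-\mathrm{IV}$, with
\begin{align*}
\mathrm I&:=\int_\Omega j\,P^{-T}\nabla w\cdot P^{-T}\nabla(\varphi/j),\\
\mathrm{II}&:=\frac12\iint_{D\times D}\big(w(x)-w(y)\big)\Big(\frac{\varphi(x)}{j(x)}-\frac{\varphi(y)}{j(y)}\Big)j(x)j(y)J(\sqrt{q})\,dx\,dy,\\
\mathrm{III}&:=\int_\Omega(V\circ\Phi)\,w\varphi,\qquad\mathrm{IV}:=\frac1\tau\int_\Omega\frac hj\,(\zeta\cdot\nabla w)\varphi .
\end{align*}

\smallskip\noindent\textbf{(ii). Estimates for complex $\zeta$.} We claim that \eqref{w} makes sense for all $\zeta\in Z$. First, $\Phi(\Omega)\subset\Omega_\varrho$, so the terms with $V$ and $\mathcal K$ are defined. Next, $\Phi(x)-\Phi(y)=\widetilde P(x-y)$, where $\widetilde P$ is the average of $P$ over the segment from $y$ to $x$. Since $\mathcal M$ is convex, $\dist(\widetilde P,\mathcal M)\le\epsilon_0$. Also $|q|^{1/2}<1+\operatorname{diam}D$. By Lemma~\ref{matrix}, the principal root $\sqrt q$ lies in the sector of (J), and
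\[
|J(\sqrt{q(x,y)})|\le C|x-y|^{-n-2s}.
\]
Finally, $|j|$, $|j|^{-1}$ and $|P^{-1}|$ are bounded by $C$, and $|\nabla j|\le C/\eta$. So $\mathfrak b_{\zeta,t}$ is bounded on $H^1_0(\Omega)$, uniformly in $\zeta$ and $t$. For $\varphi=\overline w$, Lemmata~\ref{matrix} and~\ref{absorb} give
\begin{align*}
\RE(e^{i\beta}\mathrm I)&\ge c\|\nabla w\|_2^2-C\eta^{-1}\|w\|_2\|\nabla w\|_2,\\
|\mathrm{II}|&\le C[w]_s[\overline w/j]_s\le C\big(\epsilon\|\nabla w\|_2+C_\epsilon\|w\|_2\big)\big(\|\nabla w\|_2+\eta^{-1}\|w\|_2\big),\\
|\mathrm{III}|+|\mathrm{IV}|&\le M\|w\|_2^2+C\eta\tau^{-1}\|w\|_2\|\nabla w\|_2 .
\end{align*}
We choose $\epsilon$ with $C\epsilon\le c/4$. Since $1\le\eta^{-1}\le\eta/\tau$, Young's inequality yields
\begin{equation}\label{garding}
\RE\mathfrak b_{\zeta,t}(w,\overline w)\ge\frac c2\|\nabla w\|_2^2-C\frac{\eta^2}{\tau^2}\|w\|_2^2 .
\end{equation}

\smallskip\noindent\textbf{(iii). Conclusion.} By \eqref{garding} and Lions' theorem, \eqref{w} has a unique solution $w_\zeta\in\mathcal W_\tau$ for each $\zeta\in Z$. The corresponding isomorphism \eqref{lions} is bounded in $\zeta$ and weakly holomorphic, by dominated convergence. It is therefore holomorphic in operator norm, and so is its inverse. The right-hand side of \eqref{w} is holomorphic in $\zeta$ too. Hence $W(\zeta):=w_\zeta(\tau)$ is holomorphic.

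For real $\zeta$, uniqueness and (i) give $W(\zeta)=U(\tau)\circ\Phi_\zeta$. For all $\zeta$, testing \eqref{w} with $\overline{w_\zeta}$ gives
\[
\frac{d}{dt}\|w_\zeta\|_2^2\le C\frac{\eta^2}{\tau^2}\|w_\zeta\|_2^2+C\|v\|_2^2 .
\]
Gronwall's lemma on $[0,\tau]$ ends the proof.
\end{proof}

\subsubsection{Holomorphic extensions}\label{s2}

From now on, $u$ and $N$ are as in Theorem~\ref{single}, with $\|u\|_2=1$. Constants may depend on $\Gamma$, but not on $u$ or $N$.

\begin{Lemma}\label{interior}
For every compact set $Q\subset\Omega$ there are $C$ and $\theta\in(0,1)$ such that $\sup_Q|u|\le e^{CN}\|u\|_{L^1(E)}^\theta$.
\end{Lemma}

\begin{proof}
Let $B$ be a ball with closure in $\Omega$, and take $h\in C_c^\infty(\Omega)$ equal to $1$ on $B$. Since $I\in\mathcal M$, \eqref{adm} holds when $Z$ is a small ball. Apply Lemma~\ref{distort} with $\eta=1$, $2\tau=1/N$ and $v=v_{1/N}$. It shows that $\zeta\mapsto u(\cdot+\zeta)\in L^2(B)$ extends holomorphically to $Z$, with norm at most $e^{CN}$. The Cauchy estimates at $\zeta=0$ and the Sobolev embedding give
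\[
|\partial^\nu u|\le e^{CN}C^{|\nu|}|\nu|!\qquad\text{in }B .
\]
The claim now follows from Lemma~\ref{small} with $G=\Omega$.
\end{proof}

\begin{Lemma}\label{sector}
There are $\beta_1\in(\frac{\pi}{2p},\beta)$, $r_0\in(0,\frac14)$ and $a_0\in(0,1)$ with the following properties. Let $x_0\in\partial\Omega$ have inner unit normal $e$. Then $d(x_0+ae)\ge a/2$ for $0<a\le a_0$. Moreover, fix $\delta_0\in(0,a_0/8]$, and let $\delta=\delta_0/N$ and $\rho=r_0\delta/2$. The map
\[
F(t):=u(x_0+te+\cdot)\in L^2(B_\rho),\qquad t\in\R,
\]
extends holomorphically to a neighborhood of
\[
\mathcal T:=\{a+ib:\delta/2\le a\le a_0,\ |b|\le a\tan\beta_1\},
\]
and $\|F(a+ib)\|_{L^2(B_\rho)}\le Ce^{CNa}$ in $\mathcal T$. Here $C$ may depend on $\delta_0$, but not on $x_0$.
\end{Lemma}

\begin{proof}
Take $\epsilon\in(0,\frac12)$ so small that $(2+2\tan\beta)\epsilon\le\epsilon_0$ and
\[
\beta_1:=\arctan\big((1-\epsilon)\tan\beta\big)>\frac{\pi}{2p}.
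\]
Set $r_0=\epsilon/4$ and use coordinates with $x_0=0$ and $e=e_n$. Choose $g\in C_c^\infty(0,\infty)$ with
\[
0\le g\le1,\qquad-\epsilon\le g'\le1,\qquad g=1-\epsilon\ \text{ on }[1-r_0,1+r_0].
\]
Choose also $\chi\in C_c^\infty(\R^{n-1})$ with $0\le\chi\le1$, $|\nabla\chi|\le\epsilon$, and $\chi=1$ on $\{|y'|\le r_0\}$. Put
\[
H(y):=\chi(y')g(y_n),\qquad h_a(x):=aH(x/a),
\]
and let $Z$ be the open $\epsilon$-neighborhood in $\C^n$ of $\{ibe:0\le b\le\tan\beta\}$.

The support of $H$ is a compact subset of $\{y_n>0\}$, and $\partial\Omega$ is compact and of class $C^1$. Hence there is $a_0$, independent of $x_0$, such that for $0<a\le a_0$ we have $h_a\in C_c^\infty(\Omega)$, $d(ae)\ge a/2$, and $|h_a\zeta|<\varrho$ for $\zeta\in Z$. At each point, $\nabla h_a$ is within $2\epsilon$ of $\sigma e$ for some $\sigma\in[0,1]$. Therefore
\[
\dist(I+\zeta\otimes\nabla h_a,\mathcal M)\le(2+2\tan\beta)\epsilon\le\epsilon_0 .
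\]
So $h_a$ and $Z$ satisfy the hypotheses of Lemma~\ref{distort} with $\eta=a$, and with $\Lambda$ independent of $a$.

Let $a\in[\delta/2,a_0]$ and $\tau:=a\delta/2$. Then $\tau\le a^2$ and $2\tau\le1/N$. Applying Lemma~\ref{distort} to $v=v_{2\tau}$, we get a holomorphic map $W_a$ on $Z$ with
\[
\|W_a\|_2\le Ce^{Ca^2/\tau}\,\Gamma e^{2N^2\tau}\le Ce^{CNa}.
\]
Since $\rho\le r_0a$, we have $h_a=(1-\epsilon)a$ on $B_\rho(ae)$. Thus, for real $\lambda$ with $\lambda e\in Z$,
\[
F\big(a+(1-\epsilon)a\lambda\big)=W_a(\lambda e)(ae+\cdot)\qquad\text{in }B_\rho .
\]
The right-hand side is holomorphic in $\lambda$. As $u$ is real, we can also reflect it across the real axis. This extends $F$, with the bound $Ce^{CNa}$, to the $(1-\epsilon)a\epsilon$-neighborhood $R_a$ of the segment $\{a+ib:|b|\le a\tan\beta_1\}$.

If $R_a\cap R_{a'}$ is nonempty, it is convex and symmetric about the real axis, so it contains a real interval. Both extensions equal $F$ on this interval, so they agree on $R_a\cap R_{a'}$. Together they define the required extension.
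\end{proof}

\subsubsection{Proof of Theorem~\ref{single}}\label{s3}

Let $Q:=\{x\in\Omega:d(x)\ge a_0/16\}$ and $m:=\sup_Q|u|$. By Lemma~\ref{interior}, it is enough to prove that
\begin{equation}\label{goal}
m\ge e^{-CN^p}.
\end{equation}
We may assume that $m<1$.

By \eqref{freq} with $\tau=N^{-2}$ and \eqref{semi}, we have $\|\nabla u\|_2\le CN$. Hardy's inequality $\|u/d\|_2\le C\|\nabla u\|_2$ then gives $\|u\|_{L^2(\{d<\delta\})}\le CN\delta$. We fix $\delta_0\in(0,a_0/8]$ so that this is at most $\frac12$ for $\delta=\delta_0/N$, and we set $\rho=r_0\delta/2$. The set $\{x\in\Omega:d(x)\ge\delta\}$ is covered by at most $CN^n$ balls of radius $\rho$ centered in it. Hence there is $x_1\in\Omega$ with
\begin{equation}\label{mass}
d(x_1)\ge\delta\qquad\text{and}\qquad\|u\|_{L^2(B_\rho(x_1))}\ge cN^{-n/2}.
\end{equation}
If $d(x_1)\ge a_0/8$, then $B_\rho(x_1)\subset Q$ and \eqref{goal} follows.

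Suppose now that $d(x_1)<a_0/8$. Write $x_1=x_0+d(x_1)e$, where $x_0$ is a nearest boundary point and $e$ is the inner normal there. Let $F$ be as in Lemma~\ref{sector} and $R:=a_0/2$. For a suitable $C_1>0$, the function
\[
\ell(w):=\log\|F(\delta/2+w)\|_{L^2(B_\rho)}-C_1(1+N\RE w)
\]
is subharmonic and nonpositive in $\Sigma:=\{0<|w|<R,\ |\arg w|<\beta_1\}$. If $w\in I:=[R/2,3R/4]$, the ball $B_\rho(x_0+(\delta/2+w)e)$ lies in $Q$ and has measure at most $1$. So $\ell\le\log m$ on $I$. By the maximum principle,
\[
\ell\le\varpi\log m,
\]
where $\varpi$ is harmonic in $\Sigma\setminus I$, equals $1$ on $I$ and vanishes on $\partial\Sigma$.

Set $p_1:=\frac{\pi}{2\beta_1}\in(1,p)$. The map $w\mapsto w^{p_1}$ sends $\Sigma$ onto a half-disc. Hopf's lemma at its center gives $\varpi(w)\ge cw^{p_1}$ for $0<w\le R/4$. We apply this at $w_1:=d(x_1)-\delta/2\in[\delta/2,R/4]$ and use \eqref{mass}:
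\[
c\,w_1^{p_1}\log\frac1m\le C(\log N+Nw_1).
\]
Since $w_1\ge\delta_0/(2N)$ and $p_1>1$, it follows that
\[
\log\frac1m\le C\big(w_1^{-p_1}\log N+Nw_1^{1-p_1}\big)\le CN^{p_1}\log N\le CN^p .
\]
This proves \eqref{goal}. \qed

\subsection{Proof of null controllability}

It remains to find times at which an adjoint solution satisfies \eqref{freq}, unless it has already decayed.

\begin{proof}[Proof of Theorem~\ref{singular}]
Set $p:=\frac{2\gamma}{1+\gamma}$. Then $\gamma=\frac{p}{2-p}$, and the assumption on $\gamma$ means that $p\in(\frac{\pi}{2\beta_0},2)$. Let $v(t)=S(t)v_0$ be real, $T\le1$ and $N\ge4/T$. Let $t_*$ be a maximum point on $[0,T]$ of
\[
\phi(t):=e^{N^2t}\|v(t)\|_2 .
\]

\smallskip\noindent\textbf{Case 1.} $t_*\le T/2$. Then $\phi(T)\le\phi(t_*)$ and \eqref{semi} give
\[
\|v(T)\|_2\le C_0e^{-N^2T/2}\|v_0\|_2 .
\]

\smallskip\noindent\textbf{Case 2.} $t_*>T/2$. Let $t\in[t_*-N^{-2},t_*]$. By \eqref{semi}, $\|v(t_*)\|_2\le C_0\|v(t)\|_2$, so $\phi(t_*)\le3C_0\phi(t)$. For $0<\tau\le1/N$ we have $t-\tau\ge0$, because $t_*>2/N$. Hence $\phi(t-\tau)\le3C_0\phi(t)$, that is,
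\[
\|v(t-\tau)\|_2\le3C_0e^{N^2\tau}\|v(t)\|_2 .
\]
Thus $v(t)$ satisfies \eqref{freq} with $\Gamma=3C_0$. Theorem~\ref{single} gives
\[
\|v(T)\|_2\le C_0\|v(t)\|_2\le C_0e^{CN^p}\|v(t)\|_{L^1(E)},
\]
and we average this over $t\in[t_*-N^{-2},t_*]$.

\smallskip
In both cases,
\[
\|v(T)\|_2\le C_0e^{-N^2T/2}\|v_0\|_2+e^{CN^p}\|v\|_{L^1(E\times(0,T))}.
\]
Choose $N=LT^{-1/(2-p)}$, with $L\ge4$ and $L^2\ge2+2\log C_0$. Since $p>1$, we have $N\ge4/T$. Also $N^2T=L^2T^{-\gamma}$ and $N^p=L^pT^{-\gamma}$, so that
\[
\|v(T)\|_2\le e^{-T^{-\gamma}}\|v_0\|_2+e^{CT^{-\gamma}}\|v\|_{L^1(E\times(0,T))}.
\]
By translation in time, this estimate holds on every subinterval. Lemma~\ref{tele} gives \eqref{obs} with $q=1$ and $C_T=e^{CT^{-\gamma}}$, and the theorem follows by duality.
\end{proof}

\end{document}
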